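\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\Hom}{{\rm Hom}}

\title{Open covers, $\ZZ_2$-indices and Hedetniemi's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C15, Secondary 55M20, 55P91}

\begin{document}

\begin{abstract}
The $\ZZ_2$-index $\ind(X)$ of a space $X$ with an involution is the least dimension of an antipodal sphere to which $X$ maps equivariantly. Matsushita and Wrochna proved that Hedetniemi's conjecture for $n$ colors implies $\ind(X \times Y) = \min\{\ind(X), \ind(Y)\}$ for finite $\ZZ_2$-complexes whose product has index $n-2$. We give a one-page proof, valid for all compact Hausdorff $\ZZ_2$-spaces. It uses only compactness and a partition of unity.
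\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $\ZZ_2$-space. Its {\it $\ZZ_2$-index} $\ind(X)$ is the least $d$ for which $X$ admits a $\ZZ_2$-map to the sphere $S^d$ with the antipodal action (see \cite{CF}). Matsushita \cite{Matsushita} and, independently, Wrochna \cite{Wrochna} found that the index of a product of spaces is controlled by the chromatic numbers of products of graphs. Our aim is to give a short and elementary proof of their theorem.

We write $\chi(G)$ for the chromatic number of a graph $G$, and $G \times H$ for the tensor product. The definitions are recalled in Section 2. The graph-theoretic statement in question goes back to Hedetniemi \cite{Hedetniemi}.

\begin{conj}[Hedetniemi] \label{conj}
All finite graphs $G$ and $H$ satisfy
$$\chi(G \times H) = \min\{\chi(G), \chi(H)\}.$$
\end{conj}

As in \cite{Matsushita}, let $\HH(n)$ be the assertion that this equality holds whenever its left side is $n$. Let $\HH'(d)$ be the assertion that $\min\{\ind(X), \ind(Y)\} = d$ whenever $X$ and $Y$ are finite $\ZZ_2$-complexes with $\ind(X \times Y) = d$. For finite complexes, the following is the main theorem of \cite{Matsushita}.

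\begin{thm} \label{main}
Let $n$ be a positive integer for which $\HH(n)$ holds. If $X$ and $Y$ are compact Hausdorff $\ZZ_2$-spaces with $\ind(X \times Y) = n-2$, then
\begin{equation} \label{formula}
\ind(X \times Y) = \min\{\ind(X), \ind(Y)\}.
\end{equation}
In particular, $\HH(n)$ implies $\HH'(n-2)$, and Conjecture \ref{conj} implies \eqref{formula} for all finite $\ZZ_2$-complexes.
\end{thm}

The actions are not assumed to be free. The assertions $\HH(1)$ and $\HH(2)$ are elementary, and $\HH(3)$ is a theorem of El-Zahar and Sauer \cite{ES}. Hence we obtain the next corollary, which is proved for complexes in \cite{Matsushita} and \cite{Wrochna}.

\begin{cor}
If a product of two compact Hausdorff $\ZZ_2$-spaces admits a $\ZZ_2$-map to $S^1$, then so does one of the factors.
\end{cor}

Conjecture \ref{conj} was disproved by Shitov \cite{Shitov}, and $\HH(n)$ is now known to fail for every $n \geq 4$ (see \cite{Tardif} and \cite{Zhu}). As far as we know, \eqref{formula} remains open for finite complexes; see \cite{DKV} for partial results. We therefore state separately the unconditional fact behind Theorem \ref{main}, which has content for every number of colors. For finite complexes it is also contained in \cite[Section 5]{Matsushita}.

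\begin{thm} \label{transfer}
Let $X$ and $Y$ be non-empty compact Hausdorff $\ZZ_2$-spaces such that $\ind(X \times Y)$ is finite. Then there are finite graphs $G$ and $H$ with
$$\chi(G) \geq \ind(X) + 2, \quad \chi(H) \geq \ind(Y) + 2, \quad \chi(G \times H) = \ind(X \times Y) + 2.$$
\end{thm}

The idea is to regard a finite open cover as a graph, in which two sets are adjacent when one meets the antipodal image of the other. The product of two covers then gives exactly the tensor product of their graphs. A map to a sphere colors every sufficiently fine cover, and a partition of unity turns a coloring back into a map to a sphere.

Let us compare this with the earlier proofs, both of which pass through box complexes. Matsushita replaces $X$ and $Y$ by simplicial complexes, and shows that a functor of Csorba \cite{Csorba} preserves products and is left adjoint to a box complex functor. He then uses the $\ZZ_2$-homotopy type of the box complex of a complete graph, a comparison of simplicial and topological products, and an equivariant simplicial approximation theorem for products. Wrochna realizes $X$ and $Y$ as box complexes, and proves two theorems on the graph functors $\Omega_k$: a homotopy equivalence, obtained by discrete Morse theory, and an approximation theorem. Our proof has no box complexes, triangulations, adjunctions or homotopies. It does not yield the structural theorems of those papers, which have their own interest. Today one could also check the implication $\HH(n) \Rightarrow \HH'(n-2)$ case by case, from the counterexamples for $n \geq 4$ and direct arguments for $S^0$ and $S^1$. We use neither.

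The ingredients of our proof have clear precedents. The graph of a cover is a finite analogue of the Borsuk graph, and for the cover of a $\ZZ_2$-simplicial complex by the open stars of its vertices it is Csorba's graph. Lemma \ref{lower} is a form of the classical Lusternik--Schnirelmann relation between maps to spheres and covers by sets without antipodal pairs (see \cite{Yang}, \cite{AFV}, and \cite{AF}), and we prove it by the usual argument. Simonyi and Zsb\'an \cite{SZ} applied Borsuk graphs to the coindex of a product. The closest recent work is that of Raanes \cite{Raanes}, who constructs graphs of arbitrarily large chromatic number whose product is $4$-colorable. He colors a product of generalized Borsuk graphs by means of an equivariant map on the product space, as we do for covers. He does not state Theorem \ref{main}, but his lemmas can be adapted to prove it for finite complexes. That route needs invariant metrics, fine equivariant triangulations, Hom complexes and the de Bruijn--Erd\H{o}s theorem. What we add is the observation that finite open covers make all of these unnecessary.

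Section 2 fixes our conventions. In Section 3 we define the graph of a cover and prove two lemmas, from which Theorems \ref{transfer} and \ref{main} are deduced in Section 4. Section 5 is a supplement, showing that the same argument gives Wrochna's extension to multiplicative graphs.

\section{Preliminaries}

\subsection{Graphs}
A {\it graph} $G$ is a finite set $V(G)$ with a symmetric relation $\sim$, and a {\it homomorphism} is a map preserving $\sim$. An {\it $n$-coloring} is a map $V(G) \to \{1, \dots, n\}$ taking different values on adjacent vertices, and $\chi(G)$ is the least $n$ for which one exists. The {\it tensor product} $G \times H$ has vertex set $V(G) \times V(H)$, with $(v,w) \sim (v',w')$ if and only if $v \sim v'$ and $w \sim w'$.

We allow loops, and put $\chi(G) = \infty$ if $G$ has one. This does not change the meaning of $\HH(n)$. Indeed, if $H$ has a loop at $w$, then $v \mapsto (v,w)$ and the projection are homomorphisms $G \to G \times H \to G$, so the equality in Conjecture \ref{conj} holds automatically.

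\subsection{$\ZZ_2$-spaces}
A {\it $\ZZ_2$-space} is a space with a continuous involution, written $x \mapsto -x$. A {\it $\ZZ_2$-map} is a continuous map $f$ with $f(-x) = -f(x)$. We put $\ind(\emptyset) = -1$, and $\ind(X) = \infty$ if $X$ has no $\ZZ_2$-map to a sphere. A product carries the involution $-(x,y) = (-x,-y)$, and the projections show that
\begin{equation} \label{easy}
\ind(X \times Y) \leq \min\{\ind(X), \ind(Y)\}.
\end{equation}
Let $e_1, \dots, e_n$ be the standard basis of $\RR^n$. As our model of the antipodal sphere we take
$$S^{n-2} = \{ t \in \RR^n \; | \; t_1 + \dots + t_n = 0, \ \|t\| = 1 \}.$$

By a {\it cover} of $X$ we mean a finite set $\UU$ of non-empty open subsets whose union is $X$. Every cover of a compact Hausdorff space has a {\it partition of unity}: there are continuous functions $\varphi_U : X \to [0,1]$, $U \in \UU$, with sum $1$ such that $\varphi_U$ vanishes outside $U$ \cite[Theorem 36.1]{Munkres}. Neither the cover nor the functions need be invariant under the involution.

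\section{Covers and their graphs}

In this section, $X$ and $Y$ are non-empty compact Hausdorff $\ZZ_2$-spaces.

\begin{dfn}
The graph $\Gamma(\UU)$ of a cover $\UU$ of $X$ has vertex set $\UU$, with $U \sim U'$ if and only if there is a point $x \in U$ such that $-x \in U'$.
\end{dfn}

\begin{lem} \label{lower}
Every cover $\UU$ of $X$ satisfies $\chi(\Gamma(\UU)) \geq \ind(X) + 2$.
\end{lem}
\begin{proof}
Given an $n$-coloring $c$ of $\Gamma(\UU)$, take a partition of unity and put
$$p(x) = \sum_{U \in \UU} \varphi_U(x) \, e_{c(U)} \in \RR^n.$$
The coordinates of $p(x)$ have sum $1$, and the $i$-th one vanishes unless $x$ lies in a set of color $i$. A set containing $x$ and a set containing $-x$ are adjacent, so they have different colors. Thus $p(x)$ and $p(-x)$ have disjoint supports, and $p(x) - p(-x)$ is a non-zero vector with coordinate sum $0$. Hence
$$x \longmapsto \frac{p(x) - p(-x)}{\|p(x) - p(-x)\|}$$
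is a $\ZZ_2$-map from $X$ to $S^{n-2}$.
\end{proof}

For covers $\UU$ of $X$ and $\VV$ of $Y$, let $\UU \times \VV$ be the cover of $X \times Y$ by the sets $U \times V$ with $U \in \UU$ and $V \in \VV$. To give a point $(x,y) \in U \times V$ with $(-x,-y) \in U' \times V'$ is to give one point witnessing $U \sim U'$ and one witnessing $V \sim V'$. Therefore
\begin{equation} \label{product}
\Gamma(\UU \times \VV) = \Gamma(\UU) \times \Gamma(\VV).
\end{equation}
The next lemma is the standard fact that such covers can be taken arbitrarily fine.

\begin{lem} \label{fine}
If $X \times Y$ is the union of open sets $W_1, \dots, W_n$, then there are covers $\UU$ of $X$ and $\VV$ of $Y$ such that each member of $\UU \times \VV$ lies in some $W_i$.
\end{lem}
\begin{proof}
By compactness, $X \times Y$ is a union of finitely many open rectangles $P_j \times Q_j$, each lying in some $W_i$. Let $U_x$ be the intersection of those $P_j$ which contain $x$, and $V_y$ the intersection of those $Q_j$ which contain $y$. Only finitely many different sets arise, so $\UU = \{U_x \; | \; x \in X\}$ and $\VV = \{V_y \; | \; y \in Y\}$ are covers. Every pair $(x,y)$ belongs to some $P_j \times Q_j$, and then $U_x \times V_y \subset P_j \times Q_j$.
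\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the unconditional statement.

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $n = \ind(X \times Y) + 2$, and let $f = (f_1, \dots, f_n)$ be a $\ZZ_2$-map from $X \times Y$ to $S^{n-2}$. Every point of $S^{n-2}$ has a positive coordinate, so $X \times Y$ is the union of the open sets $\{f_i > 0\}$. By Lemma \ref{fine}, there are covers $\UU$ and $\VV$ such that for each $R \in \UU \times \VV$ we can choose an index $c(R)$ with $f_{c(R)} > 0$ on $R$. If $z \in R$ and $-z \in R'$, then
$$f_{c(R)}(z) > 0 > -f_{c(R')}(-z) = f_{c(R')}(z),$$
so $c(R) \neq c(R')$. Thus $c$ is an $n$-coloring of $\Gamma(\UU \times \VV)$.

Put $G = \Gamma(\UU)$ and $H = \Gamma(\VV)$. By \eqref{product}, we have shown that $\chi(G \times H) \leq n$. The three required lower bounds are Lemma \ref{lower} for $\UU$, $\VV$ and $\UU \times \VV$.
\end{proof}

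\begin{proof}[Proof of Theorem \ref{main}]
If $X$ or $Y$ is empty, both sides of \eqref{formula} are $-1$. Otherwise take $G$ and $H$ as in Theorem \ref{transfer}. Then $\chi(G \times H) = n$, so $\HH(n)$ gives
$$\min\{\ind(X), \ind(Y)\} \leq \min\{\chi(G), \chi(H)\} - 2 = n - 2 = \ind(X \times Y).$$
Together with \eqref{easy}, this proves \eqref{formula}. The last sentence of the theorem follows because finite complexes are compact Hausdorff, and because \eqref{easy} already gives \eqref{formula} when $\ind(X \times Y) = \infty$.
\end{proof}

\section{Multiplicative graphs}

A graph $K$ is {\it multiplicative} if, whenever $G \times H$ has a homomorphism to $K$, so does $G$ or $H$. As in Section 2, it makes no difference whether $G$ and $H$ may have loops. Let $\Delta \subset \RR^{V(K)}$ be the standard simplex. The space underlying the complex $\Hom(K_2, K)$ of \cite{BK}, one of the usual models of the box complex, is
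$$B(K) = \{ (s,t) \in \Delta \times \Delta \; | \; v \sim w \text{ whenever } s_v > 0 \text{ and } t_w > 0 \},$$
with the involution exchanging $s$ and $t$. For finite complexes, the following theorem is found in \cite{Wrochna}, and it also follows from the results of \cite{Matsushita}.

\begin{thm}
Let $K$ be a multiplicative graph, and let $X$ and $Y$ be compact Hausdorff $\ZZ_2$-spaces. If $X \times Y$ admits a $\ZZ_2$-map to $B(K)$, then so does $X$ or $Y$.
\end{thm}
\begin{proof}
We may assume that $X$ and $Y$ are non-empty. The given map has the form $z \mapsto (f(z), f(-z))$ with $f : X \times Y \to \Delta$ continuous. By Lemma \ref{fine}, there are covers $\UU$ and $\VV$ such that for each $R \in \UU \times \VV$ we can choose a vertex $c(R)$ of $K$ with $f_{c(R)} > 0$ on $R$. If $z \in R$ and $-z \in R'$, then $c(R) \sim c(R')$ by the definition of $B(K)$. By \eqref{product}, $c$ is a homomorphism $\Gamma(\UU) \times \Gamma(\VV) \to K$. Hence one factor, say $\Gamma(\UU)$, has a homomorphism $h$ to $K$.

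Take a partition of unity for $\UU$ and put $p(x) = \sum_U \varphi_U(x) \, e_{h(U)} \in \Delta$. If $p_v(x) > 0$ and $p_w(-x) > 0$, then $v = h(U)$ and $w = h(U')$ for some $U \ni x$ and $U' \ni -x$, so $v \sim w$. Thus $x \mapsto (p(x), p(-x))$ is a $\ZZ_2$-map from $X$ to $B(K)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} J. M. Aarts and R. J. Fokkink, {\it An addition theorem for the color number}, Proc. Amer. Math. Soc. {\bf 129} (2001), 2803--2807.

\bibitem{AFV} J. M. Aarts, R. J. Fokkink, and H. Vermeer, {\it Variations on a theorem of Lusternik and Schnirelmann}, Topology {\bf 35} (1996), 1051--1056.

\bibitem{BK} E. Babson and D. N. Kozlov, {\it Complexes of graph homomorphisms}, Israel J. Math. {\bf 152} (2006), 285--312.

\bibitem{CF} P. E. Conner and E. E. Floyd, {\it Fixed point free involutions and equivariant maps}, Bull. Amer. Math. Soc. {\bf 66} (1960), 416--441.

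\bibitem{Csorba} P. Csorba, {\it Homotopy types of box complexes}, Combinatorica {\bf 27} (2007), 669--682.

\bibitem{DKV} H. R. Daneshpajouh, R. Karasev, and A. Volovikov, {\it Hedetniemi's conjecture from the topological viewpoint}, J. Combin. Theory Ser. A {\bf 195} (2023), 105721.

\bibitem{ES} M. El-Zahar and N. W. Sauer, {\it The chromatic number of the product of two $4$-chromatic graphs is $4$}, Combinatorica {\bf 5} (1985), 121--126.

\bibitem{Hedetniemi} S. T. Hedetniemi, {\it Homomorphisms of graphs and automata}, Technical Report 03105-44-T, University of Michigan, 1966.

\bibitem{Matsushita} T. Matsushita, {\it $\ZZ_2$-indices and Hedetniemi's conjecture}, arXiv:1710.05290 (2017).

\bibitem{Munkres} J. R. Munkres, {\it Topology}, 2nd ed., Prentice Hall, 2000.

\bibitem{Raanes} S. Raanes, {\it Counterexamples to the weak Hedetniemi conjecture}, arXiv:2608.07818 (2026).

\bibitem{Shitov} Y. Shitov, {\it Counterexamples to Hedetniemi's conjecture}, Ann. of Math. (2) {\bf 190} (2019), 663--667.

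\bibitem{SZ} G. Simonyi and A. Zsb\'an, {\it On topological relaxations of chromatic conjectures}, European J. Combin. {\bf 31} (2010), 2110--2119.

\bibitem{Tardif} C. Tardif, {\it The chromatic number of the product of $5$-chromatic graphs can be $4$}, Combinatorica {\bf 43} (2023), 1067--1073.

\bibitem{Wrochna} M. Wrochna, {\it On inverse powers of graphs and topological implications of Hedetniemi's conjecture}, J. Combin. Theory Ser. B {\bf 139} (2019), 267--295.

\bibitem{Yang} C.-T. Yang, {\it On theorems of Borsuk--Ulam, Kakutani--Yamabe--Yujob\^o and Dyson, II}, Ann. of Math. (2) {\bf 62} (1955), 271--283.

\bibitem{Zhu} X. Zhu, {\it A survey on Hedetniemi's conjecture}, Computer Science Review {\bf 58} (2025), 100794.

\end{thebibliography}

\end{document}
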